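\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\hfill$\Box$}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rs}{\mathcal{R}^{\rm sched}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sep}{\par\noindent\rule{\linewidth}{0.3mm}\par}

\begin{document}

\title{Exactly Optimal Distributed Scheduling and Power Control\\ under the SINR Interference Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaporkar and Proutiere showed that wireless links can be scheduled under the SINR interference model without message passing. Their algorithm comes within $\epsilon$ of the region achievable by on/off scheduling, once its frame size has been tuned to $\epsilon$ and to the network. They raised the question of convergence time, and conjectured that randomization is necessary. We present {\it Power Trimming}, a memoryless algorithm with nothing to tune, in which each link observes only its own rate. It reaches every target inside the full rate region, that of scheduling and power control combined. With slowly adjusted targets it is {\it exactly} rate-optimal and throughput-optimal. It requires a strongly connected interference graph, and we prove that on any other connected graph no distributed algorithm is optimal. A second algorithm, whose power patterns carry measurements, converges in $O(d\log\log(N/\epsilon))$ rounds on $N$ links with diameter $d$ and bounded gains, and $\Omega(d)$ rounds are necessary. Finally, we settle the conjecture. It is true in general: on some networks every deterministic anonymous algorithm loses a factor of order $N$. It fails when all cross gains are positive or the links have identifiers.
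\end{abstract}

\section{Introduction}

Interfering wireless links can share a channel by lowering their powers or by taking turns. Neither method subsumes the other, and the largest rate region $\cR$ requires both. A central controller can attain this region with the Maximum Weighted Scheduling algorithm of Tassiulas and Ephremides \cite{TE}. When interference is described by a conflict graph, adaptive CSMA is optimal without any messages \cite{JW,RSS}.

For the SINR model, the corresponding result is due to Chaporkar and Proutiere \cite{CP}. They cut a frame into $M$ slots, in each of which a link is silent or at full power. Their main theorem \cite[Theorem 6.2]{CP} states that a randomized algorithm, IT-IPB-PP, almost surely finds such a schedule meeting all target rates whenever one exists. It assumes that every proper nonempty set of links can change the interference at some other link by more than a threshold; this is their assumption (A2). For $M$ large enough, the algorithm is therefore within $\epsilon$ of the on/off region $\Rs$. Several matters remain open. The region $\Rs$ can be strictly smaller than $\cR$. The right $M$ depends on $\epsilon$ and on the network, which no link knows. The authors also leave the convergence time open, and conjecture that no deterministic scheme is optimal. We address the following question:

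\medskip
{\it Which rates can a fully distributed algorithm achieve, on which networks, and at what cost in time and in randomness?}
\medskip

As in \cite{CP}, {\it fully distributed} means that there is no signalling channel: a transmitter knows its own target and direct gain, and learns about the others only through the interference at its own receiver. {\it Rate-optimal} means that every positive vector of $\cR$ is achieved by backlogged links. {\it Throughput-optimal} means that the queues are stable for all arrival rates in the interior of $\cR$. Neither notion allows a loss of $\epsilon$.

Our main result is that one simple rule suffices for both kinds of optimality. A link that exceeds its target scales its power down in proportion, and a link that misses its target draws a new allocation at random. The only assumption on the gains is that the interference graph is strongly connected. This is implied by (A2), and we prove that it is necessary. We also determine the best possible convergence time up to a doubly logarithmic factor, and we decide the conjecture.

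The rest of the paper proceeds as follows.\\
(i) Sections 2 and 3 review earlier work and set up the model.\\
(ii) Section 4 presents Power Trimming, its rate-optimality, and the converse.\\
(iii) Section 5 gives upper and lower bounds on convergence time.\\
(iv) Section 6 treats deterministic algorithms.\\
(v) Section 7 establishes throughput-optimality.\\
The proofs are collected in the appendix.

\section{Related work}

The closest work is \cite{CP}, later published as \cite{CMP}; our comparisons and statement numbers refer to the arXiv version. We borrow from it the model, the idea of using no more power than the target requires, the method of exhibiting a path of positive probability to an absorbing set, and the use of empirical arrival rates as targets. Other distributed SINR schemes either exchange messages \cite{LML} or guarantee a fraction of the region \cite{AHM}. Our trimming step is a relative of the power control iterations of Foschini and Miljanic \cite{FM} and Yates \cite{Y}, which do not share time.

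Redrawing at random when unsatisfied is a familiar device in decentralized constraint satisfaction \cite{DBL} and in learning satisfaction equilibria \cite{PTLD}. Checco and Leith \cite{CL} showed that it colours a graph when the sensing graph is strongly connected. There, a node can make its neighbour unsatisfied by copying its colour. In the SINR model a link with spare rate may be immune to everything the others do, and trimming is what removes this immunity. The payoff-based rules of Marden, Young and Pao \cite{MYP} and of Ramakrishnan and Ramaiyan \cite{RR} maximize utility over finite action sets, the latter with time sharing. They assume interdependence and are near-optimal for a small perturbation parameter. Chandak, Bistritz and Bambos \cite{CBB} meet targets in multi-channel power control from noisy feedback. Their links use one channel at a time, and switch channels on receiving a one-bit message.

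Section 5 uses the idea of Zhang, Varma, Lasaulce and Visoz \cite{ZVLV} that channel gains can be conveyed through power levels. Their users follow a prescribed training sequence. We add a version that works over many hops, for anonymous links, from any initial state and in any update order, and we bound its convergence time. Its superposition of on/off signals is as in the beeping model \cite{CK}. The negative result of Section 6 uses Angluin's covering argument \cite{A}.

\section{Models and Preliminaries}

\subsection{Network model}

There are $N\ge2$ links. The gain from transmitter $j$ to receiver $i$ is $g_{ji}\ge0$, with $g_{ii}>0$. Units are chosen so that the noise and the maximum power equal 1, and we put $\Gamma=\max\{1,\max_{i,j}g_{ji}\}$. A link with SINR $x$ has rate $f(x)$. We assume that $f$ is concave and strictly increasing, that $f(0)=0$, and that $f(x)\le Wx$ for some $W\ge1$. The usual example is $f(x)=W\log(1+x)$. Thus $f$ is $W$-Lipschitz, and no rate exceeds $W\Gamma$.

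We identify a frame with $[0,1)$. An {\it allocation} of link $i$ is a right-continuous step function $p_i:[0,1)\to[0,1]$ with finitely many jumps, at rational points. The allocations of \cite{CP} are those that are constant on $M$ equal slots; here a transmitter may choose how finely to cut the frame. For $p=(p_1,\ldots,p_N)$, the interference and the rate of link $i$ are
$$
I_i=1+\sum_{j\ne i}g_{ji}p_j,\qquad R_i(p)=\int_0^1 f\Big(\frac{g_{ii}p_i(z)}{I_i(z)}\Big)dz .
$$
As in \cite{CP}, these are measured without noise. By monotonicity and concavity of $f$,
\begin{equation}\label{eq:mono}
R_i\hbox{ is nonincreasing in }p_j\ (j\ne i),\qquad R_i(\theta p_i,p_{-i})\ge\theta R_i(p)\quad(0\le\theta\le1).
\end{equation}

The {\it interference graph} has an arc $j\to i$ whenever $j\ne i$ and $g_{ji}>0$. Groups of links with no arc between them evolve separately, so we take this graph to be connected when directions are ignored. Our assumption on the gains is the following.
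\begin{itemize}
\item[(C)] The interference graph is strongly connected.
\end{itemize}
Under (C), we denote its directed diameter by $d$.

\subsection{Rate regions}

For $x\in[0,1]^N$, let $r(x)$ be the rate vector when the powers are constant and equal to $x$. The region $\cR$ consists of the nonnegative vectors dominated by a point of the convex hull of $r([0,1]^N)$. The region $\Rs$ is defined in the same way from $\{0,1\}^N$. No algorithm, centralized or not, has average rates outside $\cR$.

Link $i$ has a target $R_i^*$, and is {\it satisfied} if $R_i(p)\ge R_i^*$. An allocation $p$ is {\it feasible} if all links are satisfied. We say that $R^*$ has {\it margin} $\epsilon\in(0,1]$ if $R^*+\epsilon\one\in\cR$, where $\one=(1,\ldots,1)$.

\begin{lemma}\label{lem:round}
Let $R^*$ have margin $\epsilon$, and let $K\ge2$ be an integer. There is an allocation $p$ with values in $\{0,1/K,\ldots,1\}$ such that:

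(i) all the $p_i$ vanish on $[0,1/K)$, and they are constant on the intervals of a common partition of the frame into at most $N+1$ intervals, whose endpoints are multiples of $1/K$;

(ii) $R_i(p)\ge R_i^*+\epsilon-(N+2)W\Gamma/K$ for all $i$.
\end{lemma}

\subsection{Update sequences}

Let $p[t]$ be the allocation in frame $t$. In that frame at most one link, $s[t]$, is updated, on the basis of its measurements under $p[t-1]$. We use two conditions on the sequence $s$.
\begin{itemize}
\item[(S1)] Every link is updated infinitely often.
\item[(S2)] The sequence $s$ is independent of the transmitters' random choices, and there are $L$ and $q>0$ such that, given $s[1],\ldots,s[t]$, with probability at least $q$ every link appears among $s[t+1],\ldots,s[t+L]$.
\end{itemize}
Condition (S2) covers round-robin orders and the ergodic Markov orders of \cite{CP}. Under (S1), we cut time into {\it rounds}: a round ends as soon as every link has been updated in it.

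The {\it convergence time} $T$ is the first time from which $p[t]$ is always feasible. An algorithm {\it achieves} $R^*$ if, almost surely, $\liminf_t\frac1t\sum_{u\le t}R_i(p[u])\ge R_i^*$ for every $i$.

\section{Power Trimming}

In this section targets are positive. A link with nothing to send is switched off and is not part of the network.

\subsection{Algorithm}

A satisfied link may block the others without noticing. In \cite{CP} it is alerted by comparing the interference with a remembered value. We instead let it keep giving up its spare rate. It then becomes so sensitive that an unsatisfied neighbour can dislodge it, however weak the gain between them.

\sep
\noindent{\bf Power Trimming (PT) algorithm.} (At each update of link $i$)
\begin{itemize}
\item[] Input: the target $R_i^*$ and the current rate $R_i$.
\item[1.] If $R_i\ge R_i^*$, {\it trim}: replace $p_i$ by $(R_i^*/R_i)\,p_i$.
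\item[2.] If $R_i<R_i^*$, {\it redraw}: replace $p_i$ by a fresh sample from a fixed law $\mu$.
\end{itemize}
\sep

The link does not need to know $f$, any gain, or the interference in individual slots. By (\ref{eq:mono}), a trim leaves every satisfied link satisfied. So a feasible allocation remains feasible.

We call $\mu$ {\it admissible} if it has countable support and gives positive mass to the zero allocation and to constant allocations of arbitrarily small positive value. The following admissible law $\mu_0$ serves for all networks. Choose independent integers $k,n\ge1$, each equal to $j$ with probability $2^{-j}$. Choose $n$ powers and $n-1$ cut points independently and uniformly in $\{0,2^{-k},2\cdot2^{-k},\ldots,1\}$. The cut points divide the frame into $n$ intervals, possibly empty, and the $m$-th power is used on the $m$-th interval.

\subsection{Convergence}

Let $\pi$ be the probability that $N$ independent samples from $\mu$ form a feasible allocation.

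\begin{theorem}\label{th:pt}
Assume (C) and (S2). Let $\mu$ be admissible and let $\rho>0$. There are $B$ and $c>0$, depending only on the gains and on $f,\rho,\mu,L,q$, such that for every target $R^*\ge\rho\one$ and every initial allocation, PT satisfies
$$
\PP[T>kB]\le(1-c\pi)^k\qquad(k\ge1).
$$
If $\pi>0$, then $R(p[t])\to R^*$ almost surely. If $\mu=\mu_0$ and $R^*$ has margin $\epsilon$, then $\pi\ge c'\epsilon^{2N(N+1)}$, where $c'>0$ depends only on $N,W,\Gamma$. In particular $\EE[T]=O(\epsilon^{-2N(N+1)})$.
\end{theorem}

Thus a single algorithm reaches, in finite time, every target in the interior of $\cR$. To compare with \cite[Theorem 6.2]{CP} at a fixed frame size $M$, let $\mu$ give positive mass to exactly the $M$-slot allocations with dyadic values. Then PT reaches every positive target covered by that theorem, with (C) in place of (A2). Unlike IT-IPB-PP, it uses intermediate power levels.

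The boundary of $\cR$ is attained by approaching it slowly.

\begin{corollary}\label{cor:closed}
Assume (C) and (S2). Run PT with $\mu_0$, and let link $i$ use at its $n$-th update the target $(1-1/k)R_i^*$, where $k=2+\lfloor\log_2n\rfloor$. This algorithm achieves every $R^*\in\cR$ with positive coordinates.
\end{corollary}

\subsection{Strong connectivity is necessary}

A connected graph that violates (C) has an arc lying on no directed cycle. The tail of that arc cannot learn whether its neighbour needs it to transmit softly all the time or loudly half of the time.

\begin{theorem}\label{th:conv}
Suppose that $f$ is not linear, and let $D$ be a directed graph with an arc that lies on no directed cycle. For every fully distributed algorithm and every update sequence, there are gains with interference graph $D$ and a positive target with positive margin that the algorithm, started from silence, does not achieve. This holds even if the transmitters know $D$, their own index and the frame number, measure in every frame, and share random bits.
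\end{theorem}

Hence, for nonlinear $f$, a connected interference graph admits a rate-optimal fully distributed algorithm if and only if it is strongly connected.

\section{Convergence time: Table Flooding}

The bound of Theorem \ref{th:pt} is polynomial in $1/\epsilon$, but grows very fast with $N$. We now ask what the model itself allows. The algorithm of this section sees only its own interference, but it deliberately encodes measurements in its power pattern, which PT never does. Its purpose is to show which lower bounds and impossibility results can hold in the model.

\subsection{Algorithm}

Fix a power of two $K_1\ge2$, by default $K_1=2$, and let $K_{\ell+1}=K_\ell^2$. A link operates at some {\it level} $\ell\ge1$. With $K=K_\ell$, it is then silent on $[0,\frac1{2K})$, uses $Z_\ell=[\frac1{2K},\frac1K)$ as a {\it control zone}, and treats the rest of the frame as $K-1$ {\it data slots} of length $1/K$. It holds a {\it label} in $\{1,\ldots,K\}$.

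A {\it report} is an expression $({\rm cross},a,b,u)$, $({\rm direct},b,u)$ or $({\rm target},b,u)$, where $a,b$ are labels and $u\in\{0,1/K,2/K,\ldots,K\}$. The control zone is cut into $4K^4$ equal mini-slots. One is reserved for each label, and is called its {\it beacon}. One is reserved for each report. There is room, since $K+(K^2+2K)(K^2+1)\le4K^4$. Readings are taken at the left ends of mini-slots.

A {\it table} is a set of reports. Given a table, let $\bar g_{ab}$ be the largest $u$ among its reports $({\rm cross},a,b,u)$. Let $\underline g_b$ be the smallest direct value and $\bar R_b$ the largest target value reported for $b$. Each is 0 if there is no such report. A {\it plan} for the table is an array of powers $x_{bm}\in\{0,1/K,\ldots,1\}$ such that
\begin{equation}\label{eq:plan}
\frac1K\sum_{m=1}^{K-1}f\Big(\frac{\underline g_b\,x_{bm}}{1+\sum_a\bar g_{ab}\,x_{am}}\Big)\ge\bar R_b\qquad\hbox{for every label }b.
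\end{equation}

\sep
\noindent{\bf Table Flooding (TF) algorithm.} (At each update of link $i$)
\begin{itemize}
\item[] Input: $R_i^*$, $g_{ii}$, the current allocation $p_i$ and the interference $I_i$.
\item[1.] Let $\ell$ be the largest level such that $p_i>0$ or $I_i>1$ somewhere in $Z_\ell$. If there is no largest such level, let $\ell=1$.
\item[2.] If $p_i$ is positive on exactly one beacon of $Z_\ell$, keep that label. Otherwise choose a label uniformly at random. Call the label $b$.
\item[3.] Form the table of all reports on whose mini-slot $p_i>0$ or $I_i>1$. Add the link's own reports, with values rounded to multiples of $1/K$: its target rounded up, its direct gain rounded down and, for each label $a$, the report $({\rm cross},a,b,u)$, where $u$ is the value of $I_i-1$ on beacon $a$, rounded up.
\item[4.] If one of these values exceeds $K$, or the table has no plan, {\it escalate}: move to level $\ell+1$, choose a label there uniformly at random, and transmit only on its beacon, at full power.
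\item[5.] Otherwise transmit at full power on beacon $b$ and on the mini-slots of the table, use row $b$ of the lexicographically first plan in the data slots, and be silent elsewhere.
\end{itemize}
\sep

Superposed transmissions form the union of the tables, so reports spread without any collision avoidance. False reports and repeated labels can only make a plan more cautious, or cause an escalation to a clean level. The link needs no memory other than its allocation.

\subsection{Upper and lower bounds}

For a target with margin $\epsilon$, put
$$
\bar K=\max\{N^2,\ (2N+4)W\Gamma/\epsilon\},\qquad \bar\ell=\min\{\ell:K_\ell\ge\bar K\}.
$$

\begin{theorem}\label{th:tf}
Assume (C) and (S1), and let $R^*$ have margin $\epsilon$. From any initial allocation, TF reaches a feasible allocation that never changes again, after a number of rounds whose mean is at most
$$
1+(2d+1)(\bar\ell+2).
$$
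The update sequence may be chosen by an adversary who sees the past.
\end{theorem}

With $K_1=2$ we have $\bar\ell\le2+\log_2\log_2\bar K$. This gives $O(d\log\log(NW\Gamma/\epsilon))$ rounds with no knowledge of the network or of $\epsilon$. If $K_1\ge\bar K$ is set in advance, as the frame size is in \cite{CP}, the bound is $6d+4$. The next theorem shows that this order is optimal.

\begin{theorem}\label{th:low}
Suppose that $f$ is not linear. There are $\epsilon_0,\Gamma_0>0$, depending only on $f$, with the following property. For every $N$ and every fully distributed algorithm, even one with the extra resources of Theorem \ref{th:conv}, there are a network with $d=N-1$ and $\Gamma\le\Gamma_0$, a target with margin $\epsilon_0$, and a round-robin order for which convergence from silence takes at least $d/2$ rounds on average.
\end{theorem}

These bounds count rounds and not arithmetic. A level-$\ell$ allocation has $8K_\ell^5$ slots, and $K_{\bar\ell}\le\bar K^2$ when $K_1=2$, but plans are found by exhaustive search. Hardness results such as \cite{STT} suggest that heavy computation is the price of fast convergence.

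\section{Deterministic algorithms}

We turn to the conjecture in \cite[Section 9]{CP}. A deterministic scheme has to be tested on deterministic update orders, since a random order is itself a source of random bits. Call an algorithm {\it anonymous} if all links run the same automaton, from the same initial memory, and this automaton is invoked only at the link's own updates. It reads the link's target, direct gain, allocation, memory and measured interference. Memory may be unbounded. IT-IPB-PP, PT and TF are all anonymous.

Let $N=2n\ge6$ and $\gamma>0$. The {\it crown network} has links $u_1,v_1,\ldots,u_n,v_n$, all with direct gain 1. The gain between $u_k$ and $v_l$ is $\gamma$ in both directions if $k\ne l$, and all other cross gains are 0. This network satisfies (C), and satisfies (A2) for large $\gamma$. If the $u$'s and the $v$'s take turns, every link has rate $f(1)/2$.

\begin{theorem}\label{th:crown}
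On the crown network, give all links the same target, start them from silence, and update them cyclically in the order $u_1,v_1,\ldots,u_n,v_n$. Under every deterministic anonymous algorithm,
$$
\sum_iR_i(p[t])\le2f(1)+NW/\gamma\qquad\hbox{for all }t.
$$
\end{theorem}

So no common target above $2f(1)/N+W/\gamma$ is achieved, although $\frac{f(1)}2\one\in\Rs$. The loss tends to a factor $N/4$ as $\gamma\to\infty$. This proves the conjecture on the class of networks treated in \cite{CP}. However, randomness is needed only to tell links apart.

\begin{theorem}\label{th:det}
Assume (C) and (S1), and let $R^*$ have margin $\epsilon$. In each case below, TF with the stated deterministic choice of new labels converges from any initial allocation within $1+(2d+1)(\bar\ell+1)$ rounds.

(i) All cross gains are positive, so that $d=1$. A link takes the first label on whose beacon it hears nothing, or label 1 if there is none. This algorithm is anonymous.

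(ii) The links have distinct positive integer identifiers, and $\bar K$ is increased if necessary to the largest of them. A link takes its identifier as its label if it is at most $K$, and label 1 otherwise.
\end{theorem}

\section{Throughput-optimality}

We now give each link a buffer and return to PT. In frame $t$, link $i$ receives $A_i[t]\in[0,A]$ bits. The vectors $(A_i[t])_i$ are i.i.d.\ over time, with unknown positive mean $\lambda$, and are independent of $s$ and of the redraws. Links send dummy bits when necessary, and the queues evolve as
$$
Q_i[t+1]=\max\{0,\ Q_i[t]+A_i[t]-R_i(p[t])\}.
$$
We call the system {\it stable} if $\sup_t\EE[Q_i[t]]<\infty$ for all $i$ and all initial conditions. (In \cite{CP}, stability refers instead to the mean time needed to empty the queues.)

In \cite{CP} a link exceeds its estimated arrival rate by an amount set from a known $\epsilon$. Without that knowledge, the excess must shrink until the targets are feasible, and must then stop shrinking. A link can decide when to stop from its own redraws. Let epoch $k\ge1$ end with frame $16^k$, and put
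$$
U_i[k]=2^{-k}+16^{-k}\sum_{t=1}^{16^k}A_i[t].
$$

\sep
\noindent{\bf Target update rule.} Initially $R_i^*=1$. At the end of epoch $k$, link $i$ sets $R_i^*=U_i[k]$ if $R_i^*<U_i[k]$ or if it has redrawn during the epoch. Otherwise it keeps its target.
\sep

\begin{theorem}\label{th:queue}
Assume (C) and (S2). Under PT with the law $\mu_0$ and this target update rule, the system is stable for every $\lambda$ in the interior of $\cR$.
\end{theorem}

\section{Conclusion}

Without message passing, the whole rate region is achievable precisely on strongly connected interference graphs, and trimming and redrawing are enough to achieve it. The best convergence time is linear in the diameter, up to a doubly logarithmic factor when nothing is known in advance. Randomization is necessary in general, but only to break symmetry.

Three questions are left open. We do not know whether an algorithm that encodes nothing in its powers can converge in time polynomial in $1/\epsilon$ with an exponent independent of $N$. The constant in Theorem \ref{th:pt} deteriorates quickly as the weakest gain decreases, and our proofs do not cover noisy measurements. Finally, the target rule of Section 7 is not designed for traffic whose mean changes over time.

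\appendix
\section{Proofs}

\subsection*{Proof of Lemma \ref{lem:round}}

The convex hull of $r([0,1]^N)$ is compact, so $R^*+\epsilon\one$ is dominated by a Pareto-maximal point of it. This point lies in a supporting hyperplane. By Carath\'eodory's theorem in that hyperplane, it is a convex combination $\sum_{k=1}^N\alpha_kr(x^k)$.

Round every coordinate of $x^k$ down to a multiple of $1/K$. Interference does not increase, so each SINR falls by at most $\Gamma/K$ and each rate by at most $W\Gamma/K$. Use the rounded $x^k$ on an interval of length $\lfloor\alpha_k(K-1)\rfloor/K$. Place these $N$ intervals at the end of the frame, and keep all links silent on the remaining initial interval, whose length is at least $1/K$. The $k$-th interval is shorter than $\alpha_k$ by at most $(\alpha_k+1)/K$. This costs each link at most a further $(N+1)W\Gamma/K$. \ep

\subsection*{Proof of Theorem \ref{th:pt}}

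The following lemma is also used for Theorem \ref{th:queue}.

\begin{lemma}\label{lem:block}
There are $B$ and $c>0$, depending only on the gains and on $f,\rho,\mu,L,q$, with the following property. Consider a block of $B$ frames during which the targets are constant and at least $\rho$. Conditionally on the past:

(a) with probability at least $c$, the allocation is feasible at the end of the block or every link redraws during the block;

(b) with probability at least $c\pi$, the allocation is feasible at the end of the block.
\end{lemma}

\noindent{\it Proof.} Fix $a\in(0,1]$ such that $W\Gamma a<\rho$ and the constant allocation $a$ has positive mass. A link whose allocation is $0$ or $a$ is unsatisfied, whatever the others do. Let $g_{\min}$ be the smallest positive cross gain, and put
$$
\kappa=\frac{a\,g_{\min}}{N\Gamma}\le1,\qquad \sigma=f(2\Gamma+1)-f(2\Gamma)>0,\qquad \eta=\frac{\sigma\kappa}{W}.
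$$
By concavity, the slope of $f$ on $[0,2\Gamma]$ is at least $\sigma$. So for $0\le x\le\Gamma$,
\begin{equation}\label{eq:gain}
f((1+\kappa)x)\ge f(x)+\sigma\kappa x\ge(1+\eta)f(x).
\end{equation}
Choose an integer $m\ge1$ with $(1+\eta)^m>W\Gamma/\rho$. Let $w=4m(N-1)+2$ and $B=wL$, and cut the block into $w$ windows of $L$ frames. With probability at least $q^w$, every link is updated in every window. Condition on such an update sequence.

Attach to each frame an independent sample $\xi$ from $\mu$, to be used if there is a redraw in that frame. Consider the following event.
\begin{itemize}
\item In the first window, $\xi=0$ in every frame.
\item The next $4m(N-1)$ windows are grouped into {\it cycles} of four. In the first two windows of each cycle $\xi=a$, and in the last two $\xi=0$.
\item In the last window $\xi=0$, except in the $N$ frames in which some link has its last update of the block. In those frames $\xi$ is unconstrained.
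\end{itemize}
This event has probability at least $\min\{\mu(0),\mu(a)\}^B$. Let $c$ be $q^w$ times this number, and work on the event.

Call a link {\it captured} once it has redrawn in the block. Until its last update, a captured link holds $0$ or $a$, so it redraws at every update. A link that is not captured only trims. Suppose that no link is captured in the first window. Then each link was satisfied at its update, and stayed so by (\ref{eq:mono}). The allocation is then feasible for the rest of the block, and we are done. So suppose that some link is captured in the first window.

We claim that if the set $Z$ of captured links is nonempty and proper at the start of a cycle, then it grows within $m$ cycles. Suppose not. By (C) there is an arc $j\to i$ with $j\in Z$ and $i\notin Z$. In one of the $m$ cycles, take an update of $i$ in the second window and another in the fourth. Let $I$ and $I'$ be the interference at $i$ at these two updates. All links of $Z$ hold $a$ at the first and $0$ at the second, and the other links have only trimmed in between. Since $I'\le N\Gamma$,
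$$
I\ge I'+a\,g_{ji}\ge(1+\kappa)I'\qquad\hbox{pointwise}.
$$
Let $y$ be the allocation of $i$ just after the first of the two updates. Its rate under $I$ is at least $R_i^*$. By (\ref{eq:gain}), its rate under $I'$ is at least $(1+\eta)R_i^*$. Just before the second update, link $i$ holds $\theta y$ for some $\theta\in(0,1]$. By (\ref{eq:mono}) it then measures a rate of at least $\theta(1+\eta)R_i^*$. Its trim therefore leaves it with at most $y/(1+\eta)$.

This happens in each of the $m$ cycles, and $p_i$ never increases. So $p_i\le(1+\eta)^{-m}$ after the last of these updates, and the rate of $i$ is at most $W\Gamma(1+\eta)^{-m}<\rho$. But a link is satisfied just after it trims. This contradiction proves the claim.

Hence all links are captured before the last window, which proves (a). Each link then redraws at its last update. The final allocation consists of the $N$ unconstrained samples, and is feasible with probability $\pi$. This proves (b). \ep

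\medskip
Feasibility is never lost, so applying (b) to consecutive blocks gives $\PP[T>kB]\le(1-c\pi)^k$. In particular $\EE[T]\le B/(c\pi)$.

After time $T$ we have $p_i[t]=\theta_i[t]\,p_i[T]$, where $\theta_i[t]$ is nonincreasing. Since link $i$ stays satisfied, $\theta_i[t]\ge\rho/(W\Gamma)$. So $\theta_i[t]$ has a positive limit, and the trimming factors $R_i^*/R_i$ tend to 1. Every link is almost surely updated infinitely often, so by continuity $R(p[t])\to R^*$.

Finally, let $\mu=\mu_0$, and let $K$ be the smallest power of two with $K\ge(N+2)W\Gamma/\epsilon$. The allocation of Lemma \ref{lem:round} is feasible. Each of its $N$ components is described by $N+1$ powers and $N$ cut points, and so has $\mu_0$-mass at least $K^{-1}2^{-(N+1)}(K+1)^{-(2N+1)}$. Since $K\le2(N+2)W\Gamma/\epsilon$, we obtain $\pi\ge c'\epsilon^{2N(N+1)}$. \ep

\subsection*{Proof of Corollary \ref{cor:closed}}

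Let $\rho=\min_iR_i^*$. By the current target of a link we mean the one it will use at its next update. In frame $t$ the current targets are at least $\rho/2$, and for large $t$ they have margin $\rho/(2+\log_2(t+1))$. Apply Theorem \ref{th:pt} to these targets, held fixed. For large $t$, the probability that the next $\lceil\sqrt t\rceil$ frames contain neither a change of target nor a feasible allocation is at most
$$
\exp\big(-c''\sqrt t\,(\log t)^{-2N(N+1)}\big),
$$
with $c''>0$ independent of $t$. This is summable, so almost surely the event occurs for only finitely many $t$.

A feasible allocation stays feasible until the next change of target, and there are $O(\log t)$ changes up to frame $t$. Hence all but $O(\sqrt t\log t)$ of the first $t$ frames are feasible for the current targets. These targets tend to $R^*$. \ep

\subsection*{Proof of Theorems \ref{th:conv} and \ref{th:low}}

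Write $\phi_\gamma(y)=f(1/(1+\gamma y))$.

\begin{lemma}\label{lem:two}
If $f$ is not linear, there are positive $G,\gamma_1,\gamma_2,\rho_0,\rho_1,\rho_2$ such that:

(a) for $h=1,2$, the target $(\rho_0,\rho_h)$ has positive margin in the network of two links $a,b$ with $g_{aa}=G$, $g_{bb}=1$, $g_{ab}=\gamma_h$ and $g_{ba}=0$;

(b) no probability measure $\nu$ on $[0,1]$ satisfies all three inequalities
$$
\int f(Gy)\,d\nu(y)\ge\rho_0,\qquad\int\phi_{\gamma_1}d\nu\ge\rho_1,\qquad\int\phi_{\gamma_2}d\nu\ge\rho_2 .
$$
\end{lemma}

\noindent{\it Proof.} Since $f$ is concave and not linear, there is $G$ with $f(G/2)>f(G)/2$. Define $x<1/2$ by $f(Gx)=f(G)/2$. As $\gamma\to0$, we have $\phi_\gamma(y)=f(1)-f'_-(1)\gamma y+o(\gamma)$, where the left derivative $f'_-(1)$ is positive. So we can fix $\gamma_2>0$ with
\begin{equation}\label{eq:weak}
\phi_{\gamma_2}(x)>\tfrac12\big(\phi_{\gamma_2}(0)+\phi_{\gamma_2}(1)\big).
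\end{equation}
For a large integer $n$, take
$$
\gamma_1=n,\qquad\rho_0=\frac{f(G)}2-\frac1n,\qquad\rho_1=\frac{f(1)}2-\frac1n,\qquad\rho_2=\phi_{\gamma_2}(x)-\frac1n .
$$
Then (a) holds with margin $1/n$. For $h=1$, let the two links take turns at full power. For $h=2$, let them use the constant powers $x$ and 1.

Suppose that (b) fails for infinitely many $n$, and let $\nu$ be a weak limit point of the corresponding measures. Since $\phi_n\le\phi_k$ for $n\ge k$, we have $\int\phi_k\,d\nu\ge f(1)/2$ for every $k$. Letting $k\to\infty$ gives $\nu(\{0\})\ge1/2$. Also $\int f(Gy)\,d\nu\ge f(G)/2$. As $f$ is strictly increasing, $\nu$ must put mass $1/2$ on each of 0 and 1. But $\int\phi_{\gamma_2}d\nu\ge\phi_{\gamma_2}(x)$, which contradicts (\ref{eq:weak}). So (b) holds for all large $n$. \ep

\medskip
Given a directed graph with an arc $a\to b$, define networks ${\cal N}_1$ and ${\cal N}_2$ on it as follows. In ${\cal N}_h$, the gains $g_{aa},g_{bb},g_{ab}$ and the targets of $a$ and $b$ are those of Lemma \ref{lem:two}(a). Every other link has direct gain 1 and target $f(1)/2$, and every other arc has gain $\tau>0$. Let the other links transmit at full power. If $\tau$ times the maximum in-degree is small enough, both targets then have a margin $\epsilon_0>0$ that depends only on $f$.

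The two networks differ only in $g_{ab}$ and $R_b^*$. In ${\cal N}_h$, for every allocation,
\begin{equation}\label{eq:ub}
R_a(p)\le\int_0^1f(Gp_a(z))\,dz,\qquad R_b(p)\le\int_0^1\phi_{\gamma_h}(p_a(z))\,dz .
\end{equation}
Run the algorithm on both networks from silence, with the same update sequence and the same random bits.

\medskip\noindent{\it Theorem \ref{th:conv}.} Let $a\to b$ lie on no directed cycle. The set of links with a directed path to $a$, including $a$ itself, does not contain $b$, and no arc enters this set. Its links therefore behave identically in the two runs. Let $\nu_t$ be the law of $p_a[u](z)$, where $u$ is uniform on $\{1,\ldots,t\}$ and $z$ is uniform on $[0,1)$. This law is common to both runs. If both targets were achieved, then by (\ref{eq:ub}) and Fatou's lemma any weak limit point of $\nu_t$ would satisfy the three inequalities of Lemma \ref{lem:two}(b). This is impossible. \ep

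\medskip\noindent{\it Theorem \ref{th:low}.} Take the cycle $1\to2\to\cdots\to N\to1$, with $a=N$ and $b=1$. In each round, update the links in the order $N,N-1,\ldots,1$. We claim that link $k$ has the same allocation in the two runs until its update in round $k$. This is clear for $k=1$. Link $k+1$ hears only link $k$, and in round $k$ it is updated before link $k$. So the claim follows by induction.

Thus $p_a$ is the same in the two runs at the end of round $N-1=d$. Apply Lemma \ref{lem:two}(b) to the distribution of the values of $p_a$ over the frame. By (\ref{eq:ub}), at most one of the two allocations is feasible. So in one of the two networks, convergence takes more than $d$ rounds with probability at least $1/2$. \ep

\subsection*{Proof of Theorems \ref{th:tf} and \ref{th:det}}

After the first round, every allocation has been produced by step 4 or step 5, and so has a level, a label and a table. We consider only later times. An allocation of level $\ell$ has its beacon in $Z_\ell$, and is silent on $Z_{\ell'}$ for all $\ell'>\ell$. So step 1 selects the largest level among the link and its in-neighbours, and what the link reads in that zone comes only from links of that level.

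It follows that levels never decrease, and that a link keeps its label and its reports while it stays at a level. The {\it top level} in the network rises only when a link escalates from it, and then by one. Let $\ell_0$ be the top level at the end of the first round.

\medskip\noindent{\it Claim 1. If the top level $\ell$ does not rise during $2d+1$ consecutive rounds, then at their end the allocation is feasible and never changes again.}

After $d$ rounds all links are at level $\ell$, and from then on their labels are fixed. So are their beacon readings, and hence their own reports. In round $d+1$ every link adds these reports to its table. Let ${\cal T}$ be the union of all tables at the end of that round. Later updates only take unions of existing tables, so after $d$ more rounds every table equals ${\cal T}$. No link has escalated from level $\ell$, so all links use the same plan $x$. Any further update reproduces the same allocation.

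Let link $i$ have label $b$, and let $y_a$ be the value of $I_i-1$ on beacon $a$. This is the sum of the $g_{ji}$ over the links $j\ne i$ with label $a$. So the interference at $i$ in data slot $m$ is $1+\sum_ay_ax_{am}$, even if labels are repeated. Since ${\cal T}$ contains the reports of $i$, we have $y_a\le\bar g_{ab}$, $g_{ii}\ge\underline g_b$ and $R_i^*\le\bar R_b$. By (\ref{eq:plan}), link $i$ is satisfied.

\medskip\noindent{\it Claim 2. Let $\ell>\ell_0$ and $\ell\ge\bar\ell$. If the labels chosen at level $\ell$ after the first round are distinct, then no link escalates from level $\ell$.}

No link was at level $\ell$ at the end of the first round. So every report at this level was created in step 3 by the unique holder of the label concerned. Its value is the rounding of the true target, direct gain or cross gain, or it is a cross value 0. No value exceeds $K=K_\ell$, because $K\ge\bar K\ge W\Gamma$. The target and direct reports of a label are created together and relayed together.

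Take the allocation $p$ of Lemma \ref{lem:round} for this $K$. Assign the values of $p_i$ on the data slots to the label of link $i$, and zero to all unused labels. Condition (\ref{eq:plan}) is trivial for a label with no target report. For the label $b$ of a link $i$ whose target is reported, we have $\underline g_b\ge g_{ii}-1/K$, and the denominator in (\ref{eq:plan}) exceeds the interference under $p$ by at most $N/K$. So the SINR in (\ref{eq:plan}) is below that under $p$ by at most $(1+N\Gamma)/K\le(N+1)\Gamma/K$. The left side of (\ref{eq:plan}) is therefore at least
$$
R_i^*+\epsilon-(2N+3)W\Gamma/K\ \ge\ R_i^*+1/K\ \ge\ \bar R_b ,
$$
where we used $K\ge(2N+4)W\Gamma/\epsilon$. Hence every table at this level has a plan.

\medskip
Let $\ell'=\max\{\bar\ell,\ell_0+1\}$, and let $\ell'+X$ be the first level, from $\ell'$ on, at which the chosen labels are distinct. By Claim 2 the top level never exceeds $\ell'+X$. So it takes at most $\ell'+X-\ell_0+1\le\bar\ell+1+X$ values. By Claim 1, each value is followed within $2d+1$ rounds by a rise or by convergence. The total number of rounds is at most
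$$
1+(2d+1)(\bar\ell+1+X).
$$

\noindent{\it Theorem \ref{th:tf}.} After the first round, each link chooses a label at most once per level. We may therefore draw all these labels in advance, independently, whatever the adversary does. At each level $\ell\ge\ell'$, two of them coincide with probability at most $N^2/(2K_\ell)\le1/2$, independently across levels. So $\PP[X\ge k]\le2^{-k}$ and $\EE[X]\le1$. \ep

\medskip\noindent{\it Theorem \ref{th:det}.} It suffices to show that $X=0$. In case (ii) this is immediate. In case (i) every link hears every other, so a link chooses a label only at the top level, or at a new top level that it creates. No link has yet left that level, so the chooser hears the beacons of all labels already taken there. Since $K_{\ell'}\ge N$, the labels at level $\ell'$ are distinct. \ep

\subsection*{Proof of Theorem \ref{th:crown}}

We show by induction that, after each update of a link $v_l$, the links $u_k$ and $v_k$ have the same memory and allocation, for every $k$. This holds initially. Suppose that it holds before the updates of $u_l$ and $v_l$. Link $u_l$ measures $1+\gamma\sum_{k\ne l}p_{v_k}$. Link $v_l$ does not hear $u_l$, and measures $1+\gamma\sum_{k\ne l}p_{u_k}$, which is the same function. So they make the same transition. Consequently, in every frame, $p_{u_k}=p_{v_k}$ for all indices $k$ with at most one exception.

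Fix a frame and a point in it. Call a link {\it dominant} if its power there strictly exceeds that of each of its neighbours. A link that is not dominant and has power $x$ has SINR at most $x/(1+\gamma x)\le1/\gamma$, and hence rate at most $W/\gamma$. A dominant link has rate at most $f(1)$. It remains to show that at most two links are dominant.

Dominant links are pairwise non-adjacent. Every other link is adjacent to $u_k$ or to $v_k$, so if both of these are dominant, no other link is. Three dominant links would thus have distinct indices and lie on the same side, say that of the $u$'s. Two of them, $u_k$ and $u_l$, have non-exceptional indices. Then $p_{u_k}>p_{v_l}=p_{u_l}>p_{v_k}=p_{u_k}$ at this point, a contradiction. Integrating over the frame gives the bound. \ep

\subsection*{Proof of Theorem \ref{th:queue}}

Let $\lambda$ have margin $\epsilon$, and let $\rho=\min_i\lambda_i$. Below, $C$ and $c$ denote positive constants that do not depend on $k$ or $t$. Let $E_k$ be the event that, for all $i$ and all $h\ge k$,
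$$
\lambda_i+\tfrac23\,2^{-h}\le U_i[h]\le\lambda_i+\tfrac43\,2^{-h}.
$$
By Hoeffding's inequality, $\PP[E_k^c]\le C\sum_{h\ge k}e^{-c4^h}\le Ce^{-c4^k}$.

Take $k$ so large that $\frac43 2^{-k}\le\epsilon/2$, and condition on an arrival sequence in $E_k$. Then $U_i[h]$ is nonincreasing for $h\ge k$. At the end of each epoch $h$, the rule leaves $R_i^*\ge U_i[h]$. So after epoch $k$ the targets are at least $\rho$ and never increase. From then on, a feasible allocation stays feasible.

Apply Lemma \ref{lem:block}(a) to consecutive blocks of epoch $k+1$. Except with probability $Ce^{-c16^k}$, either the allocation becomes feasible in this epoch or every link redraws in it. In the second case the targets in epoch $k+2$ are the $U_i[k+1]$, which have margin $\epsilon/2$. By Theorem \ref{th:pt}, the allocation then becomes feasible in epoch $k+2$, except with probability $Ce^{-c16^k}$. In both cases no link redraws after epoch $k+2$. The targets are then constant after that epoch, are at least $U_i[k+2]$, and are met in every frame.

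Let $J$ be the least $k\ge1$ such that $R_i(p[t])\ge\lambda_i+2^{-k-1}$ for all $i$ and all $t>16^k$. We have shown that $\PP[J>k+2]\le Ce^{-c4^k}$ for large $k$, and hence $\PP[J\ge k]\le Ce^{-c4^k}$ for all $k$, with new constants.

Unrolling the queue recursion gives, on the event $\{J=k\}$,
$$
Q_i[t]\le Q_i[1]+A\,16^k+Y_k[t],\qquad Y_k[t]=\max_{0\le n<t}\ \sum_{u=t-n}^{t-1}\big(A_i[u]-\lambda_i-2^{-k-1}\big).
$$
The sum with $n$ terms is at most $nA$. By Hoeffding's inequality it is positive with probability at most $e^{-cn4^{-k}}$. Therefore
$$
\EE\big[Y_k[t]^2\big]\le\sum_{n\ge1}n^2A^2e^{-cn4^{-k}}\le C\,64^k .
$$
By the Cauchy--Schwarz inequality,
$$
\EE[Q_i[t]]\le Q_i[1]+\sum_{k\ge1}\Big(A\,16^k\,\PP[J=k]+\big(C\,64^k\,\PP[J=k]\big)^{1/2}\Big).
$$
The right side is finite and does not depend on $t$. \ep

\end{document}
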